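\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ot}{\otimes}
\newcommand{\iso}{\cong}
\newcommand{\ct}{\mathbin{\Box}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\BM}{\operatorname{BM}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Galf}{\operatorname{Gal}_{fr}}
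\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hc}{\mathrm H}
\newcommand{\num}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title{\bf The Brauer group of module algebras in a braided monoidal category is a semidirect product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a Hopf algebra in a closed braided monoidal category $\C$ with equalizers and coequalizers, and suppose that the braiding is $H$-linear. Cuadra and Femi\'c proved that the Brauer group of $H$-module algebras is $\Br(\C)\times\Gal(\C;H)$ when $H$ is finite and commutative and its Galois objects are transparent. They asked what happens without the last condition. We remove all three hypotheses and prove that $\BM(\C;H)\iso\Galf(\C;H)\rtimes\Br(\C)$. Here $\Galf(\C;H)$ consists of the Galois algebras that have a faithfully projective module, and it equals $\Gal(\C;H)$ when $H$ is finite. The product need not be direct and $\Gal(\C;H)$ need not be abelian. We then show that the corresponding statement for an arbitrary quasi-triangular structure is false: the last map of Zhang's exact sequence is not surjective for a certain semisimple Hopf algebra of dimension $256$ over $\mathbb Q(a_1,a_2,a_3)$. This answers a question of Dello and Zhang.
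\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\num{1.1} Let $H$ be a finitely generated projective, commutative and cocommutative Hopf algebra over a commutative ring $R$. Beattie \cite{B} showed that the Brauer group of $H$-module algebras is the direct product of $\Br(R)$ and the group of $H$-Galois objects. Fern\'andez Vilaboa \cite{FV} carried this over to closed symmetric monoidal categories. After Van Oystaeyen and Zhang \cite{VZ} had defined the Brauer group of a braided monoidal category, the same question could be posed without symmetry.

\num{1.2} Let $(\C,\ot,\Phi)$ be a closed braided monoidal category with equalizers and coequalizers, and $H$ a Hopf algebra in $\C$. The group $\BM(\C;H)=\Br({}_H\C)$ is defined when $\Phi$ is $H$-linear. Forgetting the action gives a morphism $p:\BM(\C;H)\to\Br(\C)$, and trivial actions give a section $q$. The main theorem of Cuadra and Femi\'c \cite[Theorem 1.1]{CF} says that $\Upsilon:[A]\mapsto[(A\#H)^A]$ fits in a split exact sequence
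\[
1\longrightarrow\Br(\C)\stackrel{q}{\longrightarrow}\BM(\C;H)\stackrel{\Upsilon}{\longrightarrow}\Gal(\C;H)\longrightarrow1,
\]
and that $\BM(\C;H)\iso\Br(\C)\times\Gal(\C;H)$, under three further hypotheses:
\begin{enumerate}
\itemsep0pt
\item[(a)] $H$ is finite;
\item[(b)] $H$ is commutative;
\item[(c)] every $H$-Galois object $T$ is {\em transparent}: $\Phi_{X,T}\Phi_{T,X}=\id$ for all $X\in\C$.
\end{enumerate}
In \cite[Problem 5.21]{CF} they ask for a description of the cokernel of $q$ when the symmetricity condition (c) fails.

\num{1.3} We solve this problem, and dispense with (a) and (b) as well. Let $\Galf(\C;H)$ be the set of isomorphism classes of $H$-comodule algebras whose canonical morphism is invertible and which have a left module that is faithfully projective in $\C$.

\begin{theorem}\label{main}
Let $\C$ be a closed braided monoidal category with equalizers and coequalizers. Let $H$ be any Hopf algebra in $\C$ for which the braiding is $H$-linear. Then $\Galf(\C;H)$ is a group under the cotensor product, $\Br(\C)$ acts on it by automorphisms through $T\mapsto{}^AT=(A\ot T)^A$, and
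\[
(\Upsilon,p):\BM(\C;H)\longrightarrow\Galf(\C;H)\rtimes\Br(\C)
\]
is a group isomorphism. If $H$ is finite, then $\Galf(\C;H)=\Gal(\C;H)$.
\end{theorem}

Thus $\Upsilon$ always identifies the left cosets of $q(\Br(\C))$ with $\Galf(\C;H)$. It is a crossed homomorphism, and it is a homomorphism exactly when $\Br(\C)$ acts trivially. Condition (c) forces the action to be trivial, so the theorem of \cite{CF} is a special case. We do not even assume that $H$ is flat.

The changes in the statement are unavoidable. In Section 6 we meet a two-dimensional $H$ for which $\BM(\C;H)$ is dihedral of order $8$, whereas $\Br(\C)\times\Gal(\C;H)\iso\Z_2^3$. We also meet a commutative $H$ with $\Gal(\C;H)$ non-abelian, and an infinite $H$ with $\Galf(\C;H)\neq\Gal(\C;H)$.

\num{1.4} For ordinary Hopf algebras over a field $K$ the theorem gives the following.

\begin{corollary}\label{introcor}
Let $(L,\R)$ be a quasi-triangular Hopf algebra and $B$ a Hopf algebra in ${}_L\M$. If $\R$ is also a quasi-triangular structure on the Radford biproduct $B\times L$, then
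\[
\BM(K,B\times L,\R)\iso\Galf({}_L\M;B)\rtimes\BM(K,L,\R).
\]
For finite-dimensional $B$ the first factor is $\Gal({}_L\M;B)$.
\end{corollary}

\num{1.5} The only hypothesis left on $H$ is the linearity of the braiding. For vector spaces it says that the quasi-triangular structure of $H$ is $1\ot1$. One would like to have Beattie's sequence for every quasi-triangular structure. For a finite-dimensional quasi-triangular Hopf algebra $(D,\R)$, Zhang \cite{Z} constructed the natural candidate,
\begin{equation}\label{zhang}
1\longrightarrow\Br(K)\longrightarrow\BM(K,D,\R)\stackrel{\tilde\pi}{\longrightarrow}\Gal^{qc}({}_\R D),
\end{equation}
whose last term is the group of quantum commutative bi-Galois objects of the transmutation of $D$. Dello and Zhang \cite[Introduction]{DZ} record the surjectivity of $\tilde\pi$ as an open problem. Our second main result settles it in the negative.

\begin{theorem}\label{second}
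Let $K$ be a field of characteristic zero. Suppose that $a_1,a_2,a_3\in K^\times$ are such that the cup product of their Kummer classes has non-zero image in $\Hc^3(K,\Gm)$. This holds, for instance, for the rational function field $\mathbb Q(a_1,a_2,a_3)$. Then there is a semisimple factorizable Hopf algebra $(D,\R)$ of dimension $256$ over $K$ for which $\tilde\pi$ is not surjective.
\end{theorem}

We do not determine the cokernel of $\tilde\pi$ for general $(D,\R)$.

\num{1.6} Some words on earlier work. The map $\Upsilon$, and the comparison of $(A\ot B)\#H$ with a cotensor product, come from \cite{B,CF}. The functor $X\mapsto{}^AX$ is, up to conventions, the known autoequivalence attached to an Azumaya algebra \cite{VZ,DN}. The action that we put on a matrix algebra is a form of the Miyashita--Ulbrich action \cite{DT}. It replaces the algebra $T\#H^*$ of \cite{CF}, which needs $H$ to be finite. Over a commutative ring, versions of Beattie's theorem for more general cocommutative Hopf algebras are known, see \cite{De}. A split extension with non-abelian kernel was found by Carnovale and Cuadra \cite{CC}, by direct calculation, for the Hopf algebras $E(n)$.

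For a braided finite tensor category over an algebraically closed field, the Picard group is described by autoequivalences of the Drinfeld center \cite{ENO,DN,SY}. Sanford and Snyder \cite{SS} discovered that over other fields $\Hc^3(K,\Gm)$ obstructs the passage from centers to Morita equivalences; see also \cite{Sa}. We use their Galois-twisted graded vector spaces. What Theorem \ref{second} adds is that such an obstruction occurs for an autoequivalence of a category with a fiber functor.

\num{1.7} Section 2 collects the preliminaries and Section 3 the facts needed about Galois objects. Theorem \ref{main} is proved in Section 4 and Theorem \ref{second} in Section 5. Section 6 contains Corollary \ref{introcor} and the examples.

\section{Preliminaries}

In Sections 2--4, $\C$ is a strict closed braided monoidal category with unit object $I$, equalizers and coequalizers. The tensor product of two algebras has multiplication $(\nabla_A\ot\nabla_B)(A\ot\Phi_{B,A}\ot B)$.

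\subsection{Faithfully projective objects}

\num{2.1.1 Finiteness and flatness:} An object is {\em finite} if it has a dual, and {\em flat} if tensoring with it preserves equalizers. A flat object is {\em faithfully flat} if tensoring with it reflects isomorphisms. In that case tensoring with it is faithful and reflects equalizers. Finite objects are flat, and an object is {\em faithfully projective} if and only if it is finite and faithfully flat \cite[2.1.8, 2.5.1, 2.5.2]{CF}.

\num{2.1.2 Matrix algebras:} Let $P,Q$ be dual objects, with evaluation $e:Q\ot P\to I$ and coevaluation $I\to P\ot Q$. Since $P$ is a retract of $P\ot Q\ot P$ and $Q$ is a retract of $Q\ot P\ot Q$, one of them is faithfully projective if and only if the other is. Assume that they are. The object $E(Q)=P\ot Q$, with multiplication $P\ot e\ot Q$, is the inner endomorphism algebra $[P,P]$. It acts on the right of $Q$ by $e\ot Q$, and this action gives a bijection
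\begin{equation}\label{univ}
\C(X,E(Q))\iso\C(Q\ot X,Q).
\end{equation}
By Pareigis' Morita theory (\cite{P}, \cite[2.4.2, 2.4.6]{CF}), $e$ is an epimorphism and $P\ot-$ is an equivalence from $\C$ to left $E(Q)$-modules.

For an algebra $Y$, the object $P\ot Y\ot Q$ is an algebra with multiplication $(P\ot\nabla_Y\ot Q)(P\ot Y\ot e\ot Y\ot Q)$. By naturality, a strand that crosses both legs of $e$ can be pulled off. Hence
\begin{equation}\label{matrix}
Y\ot E(Q)\xleftarrow{\ \Phi_{P,Y}\ot Q\ }P\ot Y\ot Q\xrightarrow{\ P\ot\Phi_{Y,Q}\ }E(Q)\ot Y
\end{equation}
are algebra isomorphisms. Both are compatible with the morphisms from $E(Q)$.

\subsection{Azumaya algebras}

\num{2.2.1 The Brauer group:} We follow \cite{VZ} and \cite[Section 3]{CF}. Azumaya algebras are faithfully projective and are closed under tensor products. The group $\Br(\C)$ consists of them, modulo the relation $A\ot[P,P]\iso B\ot[P',P']$ with $P,P'$ faithfully projective.

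\num{2.2.2 Centralizers:} Let $M$ be an $A$-bimodule with left action $\nu$ and right action $\mu$. The subobject $j:M^A\to M$ is universal among the morphisms $f:X\to M$ such that
\begin{equation}\label{centr}
\nu(A\ot f)=\mu(f\ot A)\Phi_{A,X}.
\end{equation}
Make $X\ot A$ a bimodule, with $A$ acting on the left through $\Phi_{A,X}$. {\em If $A$ is Azumaya, then $X\mapsto X\ot A$ is an equivalence from $\C$ to $A$-bimodules with quasi-inverse $(-)^A$. The unit is induced by $X\ot\eta_A$ and the counit is $\mu(j\ot A)$.} This is \cite[Proposition 3.4, Remark 3.5, Lemma 3.6]{CF}, transported along $\Phi_{A,X}:A\ot X\to X\ot A$.

\subsection{Hopf algebras with linear braiding}

\num{2.3.1 The group $\BM(\C;H)$:} Until the end of Section 4, $H$ is a Hopf algebra in $\C$ for which $\Phi$ is $H$-linear. Equivalently, $H$ is transparent and cocommutative \cite[Proposition 3.13]{CF}. The category ${}_H\C$ is closed and braided, and the forgetful functor preserves inner hom objects and coequalizers and reflects isomorphisms. So an $H$-module is faithfully projective, and an $H$-module algebra is Azumaya, in ${}_H\C$ if and only if it is so in $\C$; see \cite[3.2]{CF}.

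\num{2.3.2 Notation:} Changing a crossing that involves an $H$-strand does not change the morphism defined by a braid. We may therefore write morphisms with variables and Sweedler indices, $\Delta(h)=h_1\ot h_2$ and $\rho(t)=t_0\ot t_1$, {\em provided that the variables not belonging to $H$ keep their order}. Such a formula defines a unique morphism, and the usual calculations with such formulas are valid in $\C$. By cocommutativity, positive Sweedler indices may be permuted and $S^2=\id$. For example, the smash product $A\#H$ of a module algebra has multiplication $(a\#h)(b\#g)=a(h_1\cdot b)\#h_2g$ and coaction $A\ot\Delta$.

\section{Galois objects}

\subsection{Finitely representable Galois algebras}

\begin{definition}
A {\em Galois algebra} is a right $H$-comodule algebra $T$ such that $\can:T\ot T\to T\ot H$, $s\ot t\mapsto st_0\ot t_1$, is invertible. It is a {\em Galois object} if it is faithfully flat. It is {\em finitely representable} if it has a left module that is faithfully projective in $\C$. The isomorphism classes of these two kinds form the sets $\Gal(\C;H)$ and $\Galf(\C;H)$.
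\end{definition}

\begin{lemma}\label{beta}
Let $T$ be a Galois algebra and $Q$ a left $T$-module. Then
\[
\beta_Q:T\ot Q\to Q\ot H,\qquad t\ot w\mapsto t_0w\ot t_1,
\]
is an isomorphism of comodules, the coactions being those of $T$ and $H$.
\end{lemma}

\begin{proof}
Colinearity is clear. The endomorphism $\varphi(t\ot h)=t_0\ot t_1S(h)$ of $T\ot H$ has inverse $t\ot h\mapsto t_0\ot S(h)t_1$. Moreover
\[
\varphi(\can(s\ot t))=s_0t_0\ot s_1t_1S(t_2)=s_0t\ot s_1=\beta_T(s\ot t).
\]
So $\beta_T$ is invertible. It is right $T$-linear for the action $(t\ot h)s=ts\ot h$, and $\beta_Q=\beta_T\ot_TQ$.
\end{proof}

\begin{proposition}\label{finite}
If $H$ is flat, then $\Galf(\C;H)\subseteq\Gal(\C;H)$. If $H$ is finite, every Galois object is faithfully projective and $\Galf(\C;H)=\Gal(\C;H)$.
\end{proposition}

\begin{proof}
Since $I$ is a retract of $H$, a flat $H$ is faithfully flat. If $Q$ is a faithfully projective $T$-module, then $T\ot Q\iso Q\ot H$ is faithfully flat. Hence so is $T$, by 2.1.1.

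Now let $H$ be finite and $T$ a Galois object. We use the structure theorem for Hopf modules (\cite[Theorem 4.4]{CF}, see also \cite{Sch}): for flat $H$ and a Galois object $T$, the functor $-\ot T$ is an equivalence from $\C$ to the category $\C^H_T$ of right $T$-modules in $\C^H$. Right $H$-comodules are the same as right modules over the dual algebra $H^\vee$. Put $U=H^\vee\ot T\in\C^H_T$ and $u=\eta\ot\eta:I\to U$. By the two free module adjunctions, composition with $Y\ot u$ is a bijection
\[
\C^H_T(Y\ot U,M)\longrightarrow\C(Y,M)\qquad(Y\in\C,\ M\in\C^H_T).
\]
Write $U\iso W\ot T$ with $W\in\C$, and take $M=X\ot T$. As $-\ot T$ is fully faithful, the map
\[
\C(Y\ot W,X)\longrightarrow\C(Y,X\ot T),\qquad f\mapsto(f\ot T)(Y\ot u),
\]
is bijective for all $X,Y$. This says that $u:I\to W\ot T$ is the coevaluation of a duality. So $T$ is finite and faithfully flat, that is, faithfully projective. It is finitely representable because it is a module over itself.
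\end{proof}

\subsection{The cotensor product}

For right comodules $X,Y$, let $X\ct Y$ be the equalizer of the morphisms $X\ot Y\to X\ot Y\ot H$ given by $x\ot y\mapsto x_0\ot y\ot x_1$ and $x\ot y\mapsto x\ot y_0\ot y_1$. If $X,Y$ are comodule algebras, both morphisms are multiplicative because $H$ is transparent. Then $X\ct Y$ is a subalgebra of $X\ot Y$. If $X=V\ot H$ is a cofree comodule, the equalizer is
\begin{equation}\label{split}
V\ot Y\longrightarrow V\ot H\ot Y,\qquad v\ot y\mapsto v\ot y_1\ot y_0,
\end{equation}
and it is split by the counit. In particular $H\ct Y\iso Y\iso Y\ct H$.

\begin{lemma}\label{cot}
Let $T$ be a finitely representable Galois algebra and $Y$ a comodule algebra. The equalizer $T\ct Y$ is preserved by tensoring with any object. It is a comodule algebra, the coaction being induced by that of either factor.
\end{lemma}

\begin{proof}
Let $Q$ be a faithfully projective $T$-module. By Lemma \ref{beta} the comodule $Q\ot T\iso T\ot Q$ is cofree. So tensoring our equalizer with $Q$ gives a split equalizer, and this remains an equalizer after tensoring with any $Z$. Since $Q\ot-$ reflects equalizers, the first claim follows. By cocommutativity, the two morphisms defining $T\ct Y$ are colinear for the coaction of $Y$. The first claim, with $Z=H$ and $Z=H\ot H$, shows that this coaction restricts to a comodule algebra structure on $T\ct Y$. There it agrees with the coaction of $T$ by definition.
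\end{proof}

\section{Beattie's sequence without the symmetricity condition}

\subsection{The map $\Upsilon$}

Let $A$ be an algebra with the trivial coaction. A {\em comodule algebra under $A$} is a comodule algebra $R$ together with a comodule algebra morphism $A\to R$.

\begin{lemma}\label{dec}
Let $A$ be an Azumaya algebra and $R$ a comodule algebra under $A$. Then $R^A$ is a comodule subalgebra of $R$, and multiplication $R^A\ot A\to R$ is an isomorphism of comodule algebras under $A$. Conversely, if $R\iso T\ot A$ as comodule algebras under $A$, then $T\iso R^A$ as comodule algebras.
\end{lemma}

\begin{proof}
The morphisms $\eta_R$ and $\nabla_R(j\ot j)$ satisfy (\ref{centr}), so $R^A$ is a subalgebra. Condition (\ref{centr}) for $j$ makes $R^A\ot A\to R$ multiplicative, and this morphism is invertible by 2.2.2.

As $H$ is transparent, $R\ot H\iso(R^A\ot H)\ot A$ as bimodules. So $j\ot H$ identifies $R^A\ot H$ with $(R\ot H)^A$; in particular it is a monomorphism. The same holds for $j\ot H\ot H$. The coaction $R\to R\ot H$ is a bimodule morphism and therefore restricts to $R^A\to R^A\ot H$. The comodule algebra axioms are inherited through these monomorphisms.

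Finally, the isomorphism $T\to(T\ot A)^A$ of 2.2.2 is induced by the comodule algebra morphism $T\ot\eta_A$.
\end{proof}

For an $H$-Azumaya algebra $A$ we put $T_A=(A\#H)^A$. For an Azumaya algebra $A$ and a comodule algebra $Y$ we put ${}^AY=(A\ot Y)^A$. By the lemma, these comodule algebras are characterized by the existence of isomorphisms under $A$
\begin{equation}\label{char}
A\#H\iso T_A\ot A,\qquad A\ot Y\iso{}^AY\ot A.
\end{equation}

\begin{lemma}\label{triv}
We have ${}^AY\iso Y$ if $A$ is a matrix algebra $E(Q)$, and also if $\Phi_{A,Y}\Phi_{Y,A}=\id$. In particular ${}^AH\iso H$ for every Azumaya algebra $A$.
\end{lemma}

\begin{proof}
In the first case use (\ref{matrix}), whose morphisms are colinear. In the second, $\Phi_{A,Y}$ is an isomorphism of comodule algebras under $A$.
\end{proof}

\begin{proposition}\label{isgal}
If $A$ is an $H$-Azumaya algebra, then $T_A$ is a finitely representable Galois algebra.
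\end{proposition}

\begin{proof}
Put $T=T_A$ and $R=A\#H$, and consider $\kappa:T\ot R\to R\ot H$, $t\ot r\mapsto tr_0\ot r_1$. We have $\kappa(t\ot sa)=ts_0a\ot s_1$ for $s$ in $T$ and $a$ in $A$. So under $R\iso T\ot A$ the morphism $\kappa$ becomes $\can\ot A$, up to the position of $H$. On the other hand,
\[
\kappa(t\ot a\#h)=ta(1\#h_1)\ot h_2 .
\]
Thus $\kappa$ is the isomorphism $T\ot A\ot H\to R\ot H$ followed by $r\ot h\mapsto r(1\#h_1)\ot h_2$. The latter has inverse $r\ot h\mapsto r(1\#S(h_1))\ot h_2$. So $\can\ot A$ is invertible, and hence so is $\can$. Finally $R$, and with it $T$, acts on the faithfully projective object $A$ by $(a\#h)b=a(h\cdot b)$.
\end{proof}

The next formula replaces the multiplicativity of $\Upsilon$.

\begin{proposition}\label{cocycle}
For $H$-Azumaya algebras $A$ and $B$ there is an isomorphism of comodule algebras
\[
T_{A\ot B}\iso T_A\ct{}^AT_B .
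\]
\end{proposition}

\begin{proof}
The algebra $(A\#H)\ot(B\#H)$ has two coactions, one from each factor. By (\ref{split}), their equalizer is
\[
(A\ot B)\#H\longrightarrow(A\#H)\ot(B\#H),\qquad a\ot b\ot h\mapsto(a\#h_1)\ot(b\#h_2).
\]
This morphism is colinear and restricts to the obvious morphism on $A\ot B$. It is also multiplicative. Indeed, take two variables $a\ot b\ot h$ and $a'\ot b'\ot g$, and move the $H$-strands to the right. Whether we multiply before or after applying the morphism, we obtain, up to a permutation of Sweedler indices,
\[
(a\ot b)(h_1\cdot a'\ot h_2\cdot b')\ot h_3g_1\ot h_4g_2 ,
\]
where the first product is that of the algebra $A\ot B$.

By (\ref{char}) there are algebra isomorphisms under $A\ot B$
\[
(A\#H)\ot(B\#H)\iso T_A\ot A\ot T_B\ot B\iso T_A\ot{}^AT_B\ot(A\ot B).
\]
They carry the two coactions to those of $T_A$ and of ${}^AT_B$. Taking equalizers and using Lemma \ref{cot}, we get
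\[
(A\ot B)\#H\iso(T_A\ct{}^AT_B)\ot(A\ot B)
\]
as comodule algebras under $A\ot B$. Now apply Lemma \ref{dec}.
\end{proof}

\subsection{From a Galois algebra to a matrix algebra}

Let $P,Q$ be as in 2.1.2. We use variables $v$ for $P$ and $w$ for $Q$, and write $wa$ for the right action of $E(Q)$.

\begin{proposition}\label{MU}
Let $T$ be a Galois algebra and $A=E(Q)$.
\begin{enumerate}
\item[(i)] For every left $T$-module structure on $Q$ there is a unique morphism $H\ot A\to A$, $h\ot a\mapsto h\cdot a$, such that
\begin{equation}\label{star}
t(wa)=(t_0w)(t_1\cdot a).
\end{equation}
It makes $A$ an $H$-module algebra, and $T_A\iso T$.
\item[(ii)] Every $H$-module algebra structure on $A$ with $T_A\iso T$ arises in this way.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By (\ref{univ}) and Lemma \ref{beta}, a morphism $f:H\ot X\to A$ is the same thing as the morphism $t\ot w\ot x\mapsto(t_0w)f(t_1\ot x)$ from $T\ot Q\ot X$ to $Q$. This gives existence and uniqueness. Applying (\ref{star}) repeatedly, we find
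\begin{align*}
(t_0w)(t_1\cdot(ab))&=t((wa)b)=(t_0w)(t_1\cdot a)(t_2\cdot b),\\
(s_0t_0w)((s_1t_1)\cdot a)&=s(t(wa))=(s_0t_0w)(s_1\cdot(t_1\cdot a)).
\end{align*}
The first line gives $h\cdot(ab)=(h_1\cdot a)(h_2\cdot b)$. The second gives $(hg)\cdot a=h\cdot(g\cdot a)$, since $(\beta_Q\ot H)(T\ot\beta_Q)$ is invertible. The two unit axioms follow from (\ref{star}) with $t=1$ and with $a=1$.

Consider the colinear isomorphism
\[
\Xi=P\ot\beta_Q:P\ot T\ot Q\longrightarrow A\#H,\qquad v\ot t\ot w\mapsto(v\ot t_0w)\#t_1 .
\]
It is compatible with the morphisms from $A$. For $\xi=v\ot t\ot w$ and $\xi'=v'\ot t'\ot w'$ we have
\begin{align}
\Xi(\xi)\,\Xi(\xi')&=v\ot(t_0w)\big(t_1\cdot(v'\ot t'_0w')\big)\,\#\,t_2t'_1,\label{one}\\
\Xi(\xi\xi')&=v\ot\big(t_0\,e(w,v')\,t'_0\big)w'\,\#\,t_1t'_1.\label{two}
\end{align}
By (\ref{star}), the right-hand side of (\ref{one}) is $v\ot t_0\big(e(w,v')\,t'_0w'\big)\#t_1t'_1$, which equals (\ref{two}). Hence $A\#H\iso T\ot A$ under $A$ by (\ref{matrix}), and $T_A\iso T$ by Lemma \ref{dec}.

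(ii) By (\ref{char}) and (\ref{matrix}) there is an isomorphism $\Xi:P\ot T\ot Q\to A\#H$ of comodule algebras under $A$. It is left $A$-linear, so $\Xi=P\ot\beta$ for some $\beta:T\ot Q\to Q\ot H$, by 2.1.2. Define $tw=(Q\ot\varepsilon)\beta(t\ot w)$. Since $\beta$ is colinear, $\beta(t\ot w)=t_0w\ot t_1$. Since $\Xi$ is a morphism under $A$, $1w=w$.

Formulas (\ref{one}) and (\ref{two}) still hold, and their left-hand sides are equal. Applying $\varepsilon$ and cancelling $P$ gives
\[
(t_0w)\big(t_1\cdot(v'\ot t'w')\big)=\big(t\,e(w,v')\,t'\big)w'.
\]
For $t'=1$ this is (\ref{star}). The left-hand side therefore equals $t\big(e(w,v')\,t'w'\big)$. As $e$ is an epimorphism and tensoring preserves epimorphisms, $t(t'w')=(tt')w'$. So $Q$ is a $T$-module.
\end{proof}

\begin{corollary}\label{kernel}
An $H$-module algebra $A$ whose underlying algebra is a matrix algebra satisfies $T_A\iso H$ if and only if $A\iso[P,P]$, as module algebras, for a faithfully projective $H$-module $P$.
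\end{corollary}

\begin{proof}
Since $S$ is invertible, an $H$-module structure on one of $P,Q$ determines one on the other, making the evaluation and coevaluation linear. Then $P\ot Q$, with the diagonal action, is the algebra $[P,P]$ of ${}_H\C$. Its right action on $Q$ is $H$-linear, which is (\ref{star}) for $T=H$. Now apply Proposition \ref{MU}.
\end{proof}

\subsection{The semidirect product}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be a faithfully projective $H$-module. By Proposition \ref{cocycle}, Corollary \ref{kernel} and Lemma \ref{triv},
\[
T_{A\ot[P,P]}\iso T_A\ct{}^AH\iso T_A .
\]
Together with Proposition \ref{isgal}, this shows that $\Upsilon[A]=[T_A]$ is a well-defined map $\BM(\C;H)\to\Galf(\C;H)$.

If $p[A]=1$, then $A\ot[P,P]$ is a matrix algebra for some faithfully projective $P$, to which we give the trivial action. So every class in $\Ker p$ is represented by a matrix algebra. Proposition \ref{cocycle} and Lemma \ref{triv} now give
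\[
\Upsilon(xy)=\Upsilon(x)\ct\Upsilon(y)\qquad(x,y\in\Ker p).
\]
By Proposition \ref{MU}(i), $\Upsilon$ maps $\Ker p$ onto $\Galf(\C;H)$. Hence $\Galf(\C;H)$ is closed under $\ct$ and is a group with identity $[H]$. By Corollary \ref{kernel}, the morphism $\Upsilon:\Ker p\to\Galf(\C;H)$ is also injective.

If $H$ acts trivially on an Azumaya algebra $B$, then $T_B={}^BH\iso H$. So Proposition \ref{cocycle} yields, for all $x\in\BM(\C;H)$,
\[
\Upsilon(x\,q[B])=\Upsilon(x),\qquad\Upsilon(q[B]\,x)={}^B\Upsilon(x).
\]
Consequently $\Upsilon$ carries conjugation by $q[B]$ on $\Ker p$ to the map $T\mapsto{}^BT$. This map therefore preserves $\Galf(\C;H)$, depends only on $[B]$, and defines an action by automorphisms. Since $pq=\id$, we have $\BM(\C;H)=\Ker p\rtimes q(\Br(\C))$. The map $(\Upsilon,p)$ sends $x\,q[B]$, with $x\in\Ker p$, to $(\Upsilon(x),[B])$, so it is an isomorphism. The last assertion is Proposition \ref{finite}.
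\end{proof}

This gives the answer to \cite[Problem 5.21]{CF}.

\begin{corollary}\label{coker}
The map $\Upsilon$ induces a bijection $\BM(\C;H)/q(\Br(\C))\to\Galf(\C;H)$. The following are equivalent:
\begin{enumerate}
\itemsep0pt
\item[(i)] $q(\Br(\C))$ is a normal subgroup;
\item[(ii)] $\Upsilon$ is a group morphism;
\item[(iii)] ${}^AT\iso T$ for all Azumaya algebras $A$ and all $[T]\in\Galf(\C;H)$.
\end{enumerate}
They hold if every such $T$ is transparent, and they imply $\BM(\C;H)\iso\Br(\C)\times\Galf(\C;H)$.
\end{corollary}

\begin{proof}
In a semidirect product, each of (i) and (ii) says that the action is trivial. For transparent $T$ use Lemma \ref{triv}.
\end{proof}

\section{Arbitrary quasi-triangular structures}

\subsection{Zhang's sequence}

Let $(D,\R)$ be a finite-dimensional quasi-triangular Hopf algebra over $K$ and $\D$ its category of modules. The Drinfeld center $\ZZ(\D)$ contains $\D$ and the category $\D^{rev}$ with reversed braiding. We use two results of Dello and Zhang \cite{DZ}; see the Introduction and Theorem 3.11 of the arXiv version.
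\begin{enumerate}
\item[(Z1)] Cotensoring identifies $\Gal^{qc}({}_\R D)$ with the group of isomorphism classes of braided autoequivalences of $\ZZ(\D)$ that are monoidally trivial on $\D$.
\item[(Z2)] For a suitable representative $A$ of a Brauer class, $\tilde\pi[A]$ corresponds to a functor $Z\mapsto(A\ot Z)^A$, with monoidal structure induced by the multiplication of $A$. For $Z\in\D^{rev}$, the algebra $A$ acts on the right of $A\ot Z$ through $\Phi_{Z,A}$.
\end{enumerate}
Thus on $\D^{rev}$ this functor sends an algebra $Y$ to the algebra ${}^AY$ of Subsection 4.1, formed in $\D$.

Let $a_1,a_2,a_3\in K^\times$, with $K$ of characteristic zero. Let $F/K$ be a finite Galois extension containing their square roots, with Galois group $\Gamma$. Define $c_i:\Gamma\to\Ftwo$ by $\gamma\sqrt{a_i}=(-1)^{c_i(\gamma)}\sqrt{a_i}$, and put
\[
\omega(\gamma,\gamma',\gamma'')=(-1)^{c_1(\gamma)c_2(\gamma')c_3(\gamma'')}.
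\]
The hypothesis of Theorem \ref{second} says that, for every such $F$, the class of $\omega$ in $\Hc^3(\Gamma,F^\times)$ is non-zero.

\begin{lemma}\label{field}
This hypothesis holds for $K=\mathbb Q(a_1,a_2,a_3)$ with the $a_i$ indeterminates.
\end{lemma}

\begin{proof}
It suffices to check it over the larger field $k=\mathbb C((a_1))((a_2))((a_3))$. The absolute Galois group of $k$ is $\widehat\Z^3$, and it acts trivially on the group $\mu$ of roots of unity. Since $\bar k^\times/\mu$ is uniquely divisible, $\Hc^3(k,\mu)\to\Hc^3(k,\Gm)$ is injective. For the standard generators $\gamma_i$, which satisfy $c_i(\gamma_j)=\delta_{ij}$, we have
\[
\prod_{s\in S_3}\omega(\gamma_{s(1)},\gamma_{s(2)},\gamma_{s(3)})^{\operatorname{sgn}s}=-1 .
\]
For a coboundary on an abelian group with trivial coefficients this product is $1$.
\end{proof}

\subsection{The Hopf algebra and the autoequivalence}

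\num{5.2.1 A cocycle:} Let $N=\Ftwo^4$, with coordinates $u_1,u_2,x,y$, and let $G=N\times\Gamma$. We write $G$ multiplicatively and view $u_1,u_2,x,y,c_1,c_2,c_3$ as homomorphisms $G\to\Ftwo$. Put $z=x+y+c_3$ and
\[
\tau=u_1\ot u_2\ot z+c_1\ot u_2\ot y+u_1\ot c_2\ot x,\qquad\alpha=(-1)^\tau .
\]
Since $\tau$ is trilinear, $\alpha$ is a normalized $3$-cocycle on $G$. It is identically $1$ on each of the subgroups
\[
G_1=\{u_1=y=0\},\qquad G_2=\{u_2=x=0\},
\]
which satisfy $G_1G_2=G$ and $G_1\cap G_2=\Gamma$. Let $\theta$ be the involution of $G$ that commutes with the projection to $\Gamma$ and satisfies
\[
u_i\theta=u_i+c_i,\qquad x\theta=x+z,\qquad y\theta=y+z .
\]
Then $z\theta=z$. Expanding, the terms $u_1\ot c_2\ot z$ and $c_1\ot u_2\ot z$ each occur twice in $\theta^*\tau$, and we are left with $\theta^*\tau=\tau+c_1\ot c_2\ot(x+y+z)$. That is,
\begin{equation}\label{anomaly}
\theta^*\alpha=\alpha\,\omega .
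\end{equation}

\num{5.2.2 The braided category:} Let $\V$ be the category of finite-dimensional $G$-graded $F$-vector spaces, twisted by the Galois action as in \cite{SS}. Its simple objects are the $F$-bimodules $\delta_g$ with $\delta_g\lambda=g(\lambda)\delta_g$, where $G$ acts on $F$ through $\Gamma$. The tensor product is taken over $F$ and the associator is given by $\alpha$. This is a rigid $K$-linear monoidal category. Let $\V_N$ be the subcategory supported on $N$, and let $\D=\ZZ(\V)$. We write half-braidings as $\sigma_{V,X}:V\ot X\to X\ot V$, for $V\in\V$ and $X\in\D$, and take $\Phi_{Y,X}=\sigma_{Y,X}$ as the braiding.

Naturality of $\sigma$ with respect to $\End(I)=F$ forces every object of $\D$ to be supported on $N$. The formula $\sigma(\delta_g\ot\xi)=g\cdot\xi\ot\delta_g$ defines a semilinear projective action of $G$ on each homogeneous component. On the component of degree $1$ it is an honest action.

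An object of $\D$ is an object of $\ZZ(\V_N)$ together with a Galois descent datum, given by the $\sigma_{\delta_\gamma,X}$ for $\gamma\in\Gamma$. So $\D$ is a $K$-form of $\ZZ(\V_N)$. For the same reason, enlarging $F$ replaces $\D$ by a braided equivalent category, through extension of scalars.

\begin{proposition}\label{hopf}
The braided category $\D$ is equivalent to the category of finite-dimensional modules over a semisimple factorizable Hopf algebra $(D,\R)$ of dimension $256$ over $K$.
\end{proposition}

\begin{proof}
We use the usual fiber functor attached to a factorization of a group. Put $G_0=\Gamma$. As $\alpha$ is trivial on $G_i$, the objects $B_i=\bigoplus_{g\in G_i}\delta_g$ are algebras in $\V$, for $i=0,1,2$. Multiplication is a bijection $G_1\times_\Gamma G_2\to G$. Hence $U\mapsto B_1\ot_{B_0}U\ot_{B_0}B_2$ is an equivalence from $B_0$-bimodules supported on $\Gamma$ to $B_1$-$B_2$-bimodules in $\V$; its inverse takes the part supported on $\Gamma$. A $B_0$-bimodule supported on $\Gamma$ amounts to its component of degree $1$ with a semilinear action of $\Gamma$. By Galois descent, the category of $B_1$-$B_2$-bimodules is therefore equivalent to $\mathrm{Vec}_K$.

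Now $\D$ acts on these bimodules by $W\mapsto X\ot W$, where $B_1$ passes $X$ through the half-braiding. The action is $K$-linear, exact and faithful, so it is a fiber functor $\D\to\mathrm{Vec}_K$. Reconstruction \cite[Chapter 5]{EGNO} gives $(D,\R)$. Over $\bar K$, the category $\D$ becomes the center of a pointed fusion category of dimension $16$. This is a non-degenerate braided fusion category of dimension $256$ \cite[Chapters 7 and 8]{EGNO}. Dimension, semisimplicity and factorizability all descend to $K$.
\end{proof}

\num{5.2.3 The autoequivalence:} Let $\V'$ be $\V$ with the associator $\alpha\omega$. By (\ref{anomaly}), $\delta_g\mapsto\delta_{\theta g}$ is a $K$-linear monoidal isomorphism $\V'\to\V$. Every associator that occurs in the definition of the center has an entry in $N$, and there $\omega=1$. Thus $\ZZ(\V')=\ZZ(\V)$ as braided categories, and $\theta$ induces a braided autoequivalence $\Theta$ of $\D$.

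Put $\Gamma'=\theta(\Gamma)$. Let $C$ and $C'$ be the algebras of $F$-valued functions on $G/\Gamma$ and $G/\Gamma'$, placed in degree $1$, with their natural semilinear $G$-actions. They are algebras in $\D$. On objects of degree $1$, the functor $\Theta$ composes the action with $\theta^{-1}$. Hence
\begin{equation}\label{CC}
\Theta(C)\iso C'\quad\text{as algebras in }\D .
\end{equation}

\subsection{The obstruction}

\begin{proposition}\label{obstruction}
Under the hypothesis of Theorem \ref{second}, no Azumaya algebra $A$ in $\D$ satisfies ${}^AC\iso C'$ as algebras.
\end{proposition}

\begin{proof}
Suppose that $A$ does. By a module we mean a right $A$-module in $\V$. A simple module in $\V_N$ over $\bar K$ is defined over a finite Galois extension of $K$. So, after enlarging $F$, we have a simple module $M$ supported on $N$ with $\End_A(M)=F$. If $M'$ is a module and $V\in\V$, then $V\ot M'$ is a module, and so is $M'\ot V$ through $\sigma_{V,A}$. In this way the modules form a bimodule category over $\V$.

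\smallskip
{\em Step 1: every simple module is isomorphic to $\delta_h\ot M$ for some $h\in G$.} Since $A$ is Azumaya, the right action $\nabla(A\ot\nabla)(\Phi_{A,A}\ot A)$ of $\overline A\ot A$ on $A$ identifies $\overline A\ot A$ with $A^\vee\ot A$, which acts through the evaluation $A\ot A^\vee\to I$. Let $J\subseteq A$ be a non-zero two-sided ideal in $\V$. By naturality of $\sigma_{-,A}$ we have $\Phi_{A,A}(J\ot A)=A\ot J$, so $J$ is stable under this action. The evaluation $J\ot A^\vee\to I$ is non-zero, hence surjective, and therefore $J=A$.

It follows that the algebra morphism $A\to M^\vee\ot M$ given by the action is injective. It is right $A$-linear, and its target is a direct sum of the simple modules $\delta_h\ot M$. So $A$ is a direct sum of such modules. Any simple module $M'$ is a quotient of $M'\ot A$, and the claim follows.

\smallskip
{\em Step 2: idempotents.} Since $C$ lies in degree $1$, the braiding $\Phi_{C,A}$ is the flip. So $A\ot C$ is the algebra of $A$-valued functions on $G/\Gamma$. Evaluation at the trivial coset is an algebra morphism $A\ot C\to A$ in $\V$. It is the identity on $A$, and in degree $1$ it commutes with $\Gamma$. Compose it with $C'\iso{}^AC\to A\ot C$, and let $e_\mu\in A_1$ be the image of the characteristic function of $\mu\in G/\Gamma'$. The $e_\mu$ are orthogonal idempotents with sum $1$, and
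\begin{equation}\label{idem}
a\,e_\mu=e_{n\mu}\,a\quad(a\in A_n,\ n\in N),\qquad\gamma\cdot e_\mu=e_{\gamma\mu}\quad(\gamma\in\Gamma).
\end{equation}
The first relation is (\ref{centr}). No associators appear in calculations with the $e_\mu$, because $\alpha$ is normalized.

\smallskip
{\em Step 3: we may assume that $\delta_{\theta\gamma}\ot M\iso M\ot\delta_\gamma$ for all $\gamma\in\Gamma$.} By the first relation in (\ref{idem}), any module $M'$ is the direct sum, over $\mu\in G/\Gamma'$, of the submodules $\bigoplus_gM'_g\,e_{g^{-1}\mu}$. A simple module equals one of these; call that $\mu$ its {\em type}.

Let $M$ have type $\mu$. Then $\delta_h\ot M$ has type $h\mu$. For $\gamma\in\Gamma$ we have $(m\ot\delta_\gamma)e_\nu=m\,e_{\gamma\nu}\ot\delta_\gamma$, by the second relation in (\ref{idem}). So the simple module $M\ot\delta_\gamma$ has type $\mu$. Since $N$ acts transitively on $G/\Gamma'$, we may replace $M$ by some $\delta_n\ot M$ and assume that $\mu$ is the trivial coset. By Step 1, $M\ot\delta_\gamma\iso\delta_h\ot M$ for some $h$. Comparing types gives $h\in\Gamma'$, and comparing supports gives $h\in N\gamma$. Thus $h=\theta\gamma$.

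\smallskip
{\em Step 4: $\omega$ is a coboundary.} Consider the triples $(U,V,f)$, with $U,V\in\V$ and $f:U\ot M\to M\ot V$ an isomorphism of modules. Morphisms of triples are pairs of morphisms compatible with the $f$'s. The triples form a monoidal category. Suppressing associators, the product is $(U\ot U',V\ot V',(f\ot V')(U\ot f'))$, and the associator is the pair of associators of $\V$.

By Step 3 we can choose triples $X_\gamma=(\delta_{\theta\gamma},\delta_\gamma,f_\gamma)$. Because $\End_A(M)=F$, the map $\End(\delta_{\theta\gamma})\to\End_A(\delta_{\theta\gamma}\ot M)$ is bijective. So, for two triples whose first two entries are isomorphic to $\delta_{\theta\gamma}$ and $\delta_\gamma$, every morphism between the second entries extends to a unique morphism of triples.

Let $X_\gamma\ot X_{\gamma'}\to X_{\gamma\gamma'}$ be the isomorphism whose second component is the canonical one. Its first component is the canonical one multiplied by some $\psi(\gamma,\gamma')\in F^\times$. The two resulting morphisms $(X_\gamma\ot X_{\gamma'})\ot X_{\gamma''}\to X_{\gamma\gamma'\gamma''}$ have the same second component, since $\alpha=1$ on $\Gamma$. Hence they are equal, and their first components give
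\[
\psi(\gamma,\gamma')\,\psi(\gamma\gamma',\gamma'')=\alpha(\theta\gamma,\theta\gamma',\theta\gamma'')\;\gamma\big(\psi(\gamma',\gamma'')\big)\,\psi(\gamma,\gamma'\gamma'').
\]
By (\ref{anomaly}), the value of $\alpha$ here is $\omega(\gamma,\gamma',\gamma'')$. So $\omega$ is trivial in $\Hc^3(\Gamma,F^\times)$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Take $(D,\R)$ from Proposition \ref{hopf}. Since it is factorizable, the canonical functor $\D\boxtimes\D^{rev}\to\ZZ(\D)$ is a braided equivalence. So $\mathrm{Id}\boxtimes\Theta$ is a braided autoequivalence of $\ZZ(\D)$ that is trivial on $\D$. It extends to infinite-dimensional modules by taking filtered colimits. By (Z1) it defines an element of $\Gal^{qc}({}_\R D)$. If this element were $\tilde\pi[A]$, then (Z2) and (\ref{CC}) would give ${}^AC\iso C'$ as algebras. This contradicts Proposition \ref{obstruction}. The assertion about $\mathbb Q(a_1,a_2,a_3)$ is Lemma \ref{field}.
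\end{proof}

\section{Applications}

\subsection{Radford biproducts}

\begin{proof}[Proof of Corollary \ref{introcor}]
The hypothesis means that the braiding of $\C={}_L\M$ is $B$-linear, and then ${}_B\C\iso{}_{B\times L}\M$ as braided monoidal categories \cite[Proposition 6.2, Corollary 6.3]{CF}. Apply Theorem \ref{main}.
\end{proof}

In ${}_L\M$ the faithfully projective objects are the non-zero finite-dimensional ones. So the first factor in Corollary \ref{introcor} consists of the $B$-Galois objects having a non-zero finite-dimensional module in ${}_L\M$. We make it explicit for group algebras. Let $\widehat L$ be the abelian group of algebra maps $L\to K$, and put $b(\chi,\chi')=(\chi\ot\chi')(\R)$.

\begin{theorem}\label{groups}
Let $(L,\R)$ be a quasi-triangular Hopf algebra and $G$ a finite group. Then
\[
\BM(K,KG\ot L,\R)\iso\mathcal G\rtimes\BM(K,L,\R),
\]
where $\mathcal G$ is the set $\Hom(G,\widehat L)\times\Hc^2(G,K^\times)$ with the product
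\[
(\phi,\sigma)(\phi',\sigma')=\big(\phi\phi',\ \sigma\sigma'\,b_{\phi',\phi}\big),\qquad b_{\phi',\phi}(g,h)=b(\phi'(g),\phi(h)).
\]
\end{theorem}

\begin{proof}
Take $B=KG$ with the trivial $L$-action. A $B$-Galois object in ${}_L\M$ is a twisted group algebra $\bigoplus_gKu_g$, with $u_gu_h=\sigma(g,h)u_{gh}$, in which every line $Ku_g$ is an $L$-submodule. The characters $\phi(g)$ of these lines form a homomorphism $\phi:G\to\widehat L$, and $(\phi,[\sigma])$ is a complete invariant. The cotensor product of two such objects has basis $u_g\ot u'_g$. Moving $u'_g$ past $u_h$ contributes the factor $b(\phi'(g),\phi(h))$.
\end{proof}

\subsection{Examples}

Let $K=\mathbb C$. In the first two examples $L=K\Z_2^2$, so that $\widehat L=\Ftwo^2$, and $\R$ corresponds to the bicharacter $b(v,w)=(-1)^{v_1w_2}$. The category $\C={}_L\M$ consists of the $\Ftwo^2$-graded vector spaces, and its braiding is non-degenerate. So $\Br(\C)$ is the orthogonal group of the form $(-1)^{v_1v_2}$ \cite{ENO,DN}, which has order $2$.

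\num{6.2.1 The product need not be direct.} Take $H=K\Z_2$. Then $\Gal(\C;H)\iso\Ftwo^2$ consists of the algebras $T_v=K[u]/(u^2-1)$, where $u$ has degree $v$ in $\C$ and is odd for the coaction. Let $A=K[f]/(f^2-1)$, with $f$ of degree $(1,1)$. This is the rank one Clifford algebra in a copy of the category of super vector spaces, so it is Azumaya.

In $A\ot T_{(1,0)}$ we have $uf=-fu$. Condition (\ref{centr}) for a homogeneous element $t$ of degree $w$ reads $ft=(-1)^{w_2}tf$. It holds for $1$ and $fu$, and fails for $f$ and $u$. As $fu$ has degree $(0,1)$, we get ${}^AT_{(1,0)}\iso T_{(0,1)}$. Thus $\Br(\C)$ acts non-trivially, and $\BM(\C;H)\iso\Z_2^2\rtimes\Z_2$ is dihedral of order $8$. Here $H$ satisfies (a) and (b) of 1.2, but $\Upsilon$ is not a group morphism and $\BM(\C;H)\not\iso\Br(\C)\times\Gal(\C;H)$.

\num{6.2.2 The group of Galois objects need not be abelian.} Take $H=K\Z_2^2$, and let $\phi(g)=(g_1,0)$ and $\phi'(g)=(0,g_2)$. Then $b_{\phi',\phi}=1$, while $b_{\phi,\phi'}(g,h)=(-1)^{g_1h_2}$ is not symmetric and so is not a coboundary. By Theorem \ref{groups}, $(\phi,1)$ and $(\phi',1)$ do not commute.

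\num{6.2.3 For infinite $H$ the smaller group is needed.} Let $\C$ be the category of vector spaces and $H=K\Z^2$. The Galois objects are the quantum tori $uv=\lambda vu$, so $\Gal(\C;H)\iso K^\times$. If the torus has a module of finite dimension $n>0$, taking determinants gives $\lambda^n=1$. Conversely, for a root of unity $\lambda$, a diagonal matrix and a cyclic permutation matrix provide such a module. Hence $\BM(\C;H)\iso\Galf(\C;H)$ is the group of roots of unity, which is not isomorphic to $\Gal(\C;H)$.

\end{document}
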